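\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{On the Strictness of the Bounded Ramsey Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\CC{{\mathcal C}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\MM{{\mathcal M}}
\def\UU{{\mathcal U}}
\def\VV{{\mathcal V}}
\def\In{\subseteq}
\def\RT{\mathsf{RT}}
\def\BRT{\mathsf{BRT}}
\def\D{\mathsf{D}}
\def\WKL{\mathsf{WKL}}
\def\RCA{\mathsf{RCA}}
\def\ACA{\mathsf{ACA}}
\def\leqT{\leq_{\mathrm{T}}}
\def\leqc{\leq_{\mathrm{c}}}
\def\nleqc{\not\leq_{\mathrm{c}}}
\def\leqW{\leq_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
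\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Bounded Ramsey's theorem is the restriction of Ramsey's theorem to $2$--colorings in which the second color has no homogeneous set of a given finite size $\ell$. For triples it implies Ramsey's theorem for pairs and has the same arithmetical bounds. We prove that it is strictly stronger, and that its strength grows with every step of $\ell$. For each $\ell\geq3$ there is an $\omega$--model of weak K\H{o}nig's lemma, Ramsey's theorem for pairs and bounded Ramsey's theorem for triples with bound $\ell$ in which the theorem with bound $\ell+1$ fails. We also determine the exact power of a single application: Ramsey's theorem for pairs and $k$ colors is computably reducible to the theorem with bound $\ell$ if and only if some tournament on $k$ vertices has no transitive subtournament of size $\ell-1$. For computable and Weihrauch reducibility the hierarchy is strict in every cardinality $n\geq3$. The hard instances resemble the extra color construction of Brattka and Rakotoniaina but involve infinitely many colors, and the models come from a new preservation theorem for families of hyperimmune sets.
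\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This article is about principles that lie in the gap between Ramsey's theorem for pairs and Ramsey's theorem for triples. We begin with the terminology.

We write $[M]^n$ for the family of $n$--element subsets of $M$. A {\em coloring of cardinality $n$} is a map $c$ on $[\IN]^n$ with finite range, and a set $H$ is {\em homogeneous with color $i$} if $c$ has the constant value $i$ on $[H]^n$. The problem $\RT_{n,k}$ asks for an infinite homogeneous set for a given $c:[\IN]^n\to k=\{0,\dots,k-1\}$, and $\RT_{n,\IN}$ is the same problem for arbitrary finite ranges. For $\ell\geq n$ we call $c:[\IN]^n\to2$ {\em $\ell$--bounded} if no set of size $\ell$ is homogeneous with color $1$. {\em Bounded Ramsey's theorem} $\BRT_{n,\ell}$ is the restriction of $\RT_{n,2}$ to $\ell$--bounded colorings.\footnote{The indices of $\RT_{n,k}$ follow \cite{BR17}. The second index of $\BRT_{n,\ell}$ is the bound, and the number of colors is always two. In \cite{PS26} the statement for all $\ell$ is called $\BRT^n_2$.} All its solutions have color $0$, and $\BRT_{n,n}$ is trivial.

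The gap between pairs and triples has been known for a long time.

\begin{theorem}[Jockusch 1972 \cite{Joc72}, Seetapun 1995 \cite{SS95}]
Over $\RCA_0$ the statement $\RT_{3,2}$ is equivalent to $\ACA_0$, whereas $\RT_{2,2}$ does not imply $\ACA_0$.
\end{theorem}

Bounded colorings appear when one passes from one cardinality to the next. In their study of the Weihrauch degrees of Ramsey's theorem, Brattka and Rakotoniaina traded colors for cardinality \cite[Theorem~3.24 and Corollary~3.25]{BR17}.

\begin{theorem}[Brattka and Rakotoniaina 2017 \cite{BR17}]
\label{thm:BR}
$\RT_{n,\IN}\leqSW\RT_{n+1,2}$ for all $n\geq1$.
\end{theorem}

Their proof reserves an extra color for those $(n+1)$--element sets on which the given coloring is not constant. By the finite Ramsey theorem this color has no large homogeneous sets, so the new coloring is bounded. Hence bounded Ramsey's theorem for triples implies Ramsey's theorem for pairs. One may suspect that it does nothing more. Patey and Shafer, who recently studied the theorem for triples in detail, found that Jockusch's arithmetical bounds do shift by exactly one cardinality.

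\begin{theorem}[Patey and Shafer 2026 \cite{PS26}]
For $n\geq2$ every computable bounded coloring of cardinality $n$ has an infinite $\Pi^0_{n-1}$ homogeneous set. For $n\geq3$ there is one without an infinite $\Sigma^0_{n-1}$ homogeneous set.
\end{theorem}

Their article is the closest earlier work. It shows that the theorem for triples shares further upper bounds with $\RT_{2,2}$, and that it is nevertheless not computably reducible to $\RT_{2,2}$, even if several applications are allowed. For a single application, one such separation already follows from the proof of Theorem~\ref{thm:BR} and the next result.

\begin{theorem}[Patey 2016 \cite{Pat16}]
\label{thm:Patey}
$\RT_{n,k+1}\nleqc\RT_{n,k}$ for all $n,k\geq2$.
\end{theorem}

Counting colors in this way cannot separate the principles in reverse mathematics, because each $\RT_{2,k}$ is solved by finitely many applications of $\RT_{2,2}$. To the best of our knowledge, both parts of the following question have been open.

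\begin{question}
\label{quest:main}
Does $\RT_{2,2}$ imply bounded Ramsey's theorem for triples, over $\RCA_0$ or at least in $\omega$--models? Is there a bound $\ell$ such that $\BRT_{3,\ell}$ implies the theorem for all bounds?
\end{question}

We answer both parts in the negative. By Theorem~\ref{thm:hierarchy} none of the implications
\[\RT_{2,2}\leftarrow\BRT_{3,4}\leftarrow\BRT_{3,5}\leftarrow\BRT_{3,6}\leftarrow\cdots\]
can be reversed, even in $\omega$--models of $\WKL_0$. Theorem~\ref{thm:colors} gives the exact number of colors that one application of $\BRT_{3,\ell}$ can handle. Both results are shown in Figure~\ref{fig:hierarchy}.

\begin{figure}[htb]
\begin{tikzpicture}[scale=.5,every node/.style={fill=black!15}]
\node (R3) at (0,3) {$\RT_{3,2}$};
\node (Bd) at (4,3) {$\cdots$};
\node (B6) at (8,3) {$\BRT_{3,6}$};
\node (B5) at (13,3) {$\BRT_{3,5}$};
\node (B4) at (18,3) {$\BRT_{3,4}$};
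\node (RN) at (0,0) {$\RT_{2,\IN}$};
\node (Rd) at (4,0) {$\cdots$};
\node (Rc) at (8,0) {$\RT_{2,13}$};
\node (Rb) at (13,0) {$\RT_{2,7}$};
\node (Ra) at (18,0) {$\RT_{2,3}$};
\foreach \from/\to in {R3/Bd,Bd/B6,B6/B5,B5/B4,RN/Rd,Rd/Rc,Rc/Rb,Rb/Ra,R3/RN,B6/Rc,B5/Rb,B4/Ra}
\draw [->,thick] (\from) -- (\to);
\end{tikzpicture}
\caption{Each arrow points to a problem that is computably reducible to its source. The numbers $3$, $7$ and $13$ are optimal. In $\omega$--models the lower row collapses, and the upper row is strict and lies strictly above it.}
\label{fig:hierarchy}
\end{figure}

The hard instances resemble the construction behind Theorem~\ref{thm:BR}. We spend the extra color only when two of the original colors are {\em adjacent} in a fixed graph, instead of whenever they differ. The bound then depends on the clique number of the graph and no longer on the number of colors. So a single bounded instance can involve infinitely many colors, and no finite number of applications of $\RT_{2,2}$ separates all adjacent ones.

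To make this precise we keep track of the color classes that stay hyperimmune, a method due to Patey \cite{Pat16,Pat17}. For the first part of Question~\ref{quest:main}, his method and a triangle-free graph of infinite chromatic number would suffice. The second part needs a description of the hyperimmunities that a solution of a bounded instance can preserve, and this is the main new ingredient. Its proof uses Mathias forcing with $\Pi^0_1$ classes of guesses, as in \cite{SS95,CJS01,DJ09}, and is related to the partition regular classes of Monin and Patey \cite{MP19}. The Ne\v{s}et\v{r}il--R\"odl theorem tells neighboring clique numbers apart, much as it does in the work of Baumgartner and Taylor on arrow ultrafilters \cite{BT78}.

Section~\ref{sec:preliminaries} collects notation and known facts. In Section~\ref{sec:lower} we construct the bounded instances. In Section~\ref{sec:types} we assign a pair of ultrafilters to each hyperimmunity, and we show in Proposition~\ref{prop:chains} that conflicts between these pairs cannot form long chains. This leads to the two preservation theorems of Section~\ref{sec:preservation}. The main results on triples follow in Section~\ref{sec:triples}, and Section~\ref{sec:higher} lifts them to higher cardinalities.

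\section{Preliminaries}
\label{sec:preliminaries}

We refer to \cite{Hir15,Sim09} for reverse mathematics and to \cite{BR17,HJ16} for reducibilities. A problem $\mathsf P$ is {\em computably reducible} to $\mathsf Q$, written $\mathsf P\leqc\mathsf Q$, if every instance $X$ of $\mathsf P$ computes an instance of $\mathsf Q$ such that $X\oplus Y$ computes a solution of $X$ for each solution $Y$ of that instance. Weihrauch reducibility $\leqW$ and its strong form $\leqSW$ both imply $\leqc$. The product $\mathsf P\times\mathsf Q$ asks for solutions of one instance of each problem.

A {\em Turing ideal} is a non-empty family of sets that is closed under joins and Turing reducibility. It is an {\em $\omega$--model} of a problem if each instance in it has a solution in it. A {\em Scott ideal} is an $\omega$--model of weak K\H{o}nig's lemma.

As in \cite{BR17}, $\D_{n,k}$ is the pigeonhole principle for iterated limits. An instance is a map $g_0:\IN^n\to k$ such that all limits in
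\[g(x)=\lim_{s_1\to\infty}\cdots\lim_{s_{n-1}\to\infty}g_0(x,s_1,\dots,s_{n-1})\]
exist, and a solution is an infinite set on which $g$ is constant. By the limit lemma, every $g\leqT\emptyset^{(n-1)}$ is such an iterated limit of a computable $g_0$. If $H$ is infinite and $F$ is finite, then we can choose $s_1<\dots<s_{n-1}$ above $F$ in $H$, one after the other, such that $g_0(x,s_1,\dots,s_{n-1})=g(x)$ for all $x\in F$.

A {\em graph} $\Delta$ is a set of $2$--element sets. We write $N_\Delta(x)$ for the set of neighbors of $x$, and $\Delta|\rho$ for $\Delta\cap[\rho]^2$. A {\em chain of length $m$} for a binary relation $R$ is a sequence $v_1,\dots,v_m$, with repetitions allowed, such that $v_iRv_j$ whenever $i<j$. A relation without chains of length $m$ is irreflexive. Chains in graphs are enumerations of cliques, and chains in tournaments are transitive subtournaments. Let $\vec r(m)$ be the least $k$ such that every tournament on $k$ vertices has a chain of length $m$. For $m=2,3,4,5$ its values are $2,4,8,14$ \cite{EM64,RP70}.

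We say that $Y$ is {\em dominated} by $Z$ if every total $Y$--computable function is bounded pointwise by a $Z$--computable one.

\begin{fact}[Basis theorems]
\label{fact:basis}
Let $Z\In\IN$, and let $\CC\In2^\IN$ be a non-empty $\Pi^0_1(Z)$ class.
\begin{enumerate}
\item $\CC$ has a member $P$ with $(Z\oplus P)'\leqT Z'$.
\item $\CC$ has a member $P$ such that $Z\oplus P$ is dominated by $Z$.
\item $Z$ belongs to a countable Scott ideal whose members are dominated by $Z$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) and (2) are the relativized basis theorems of Jockusch and Soare \cite{JS72}. We obtain (3) by iterating (2), since domination is transitive.
\end{proof}

It is convenient to work with the complements of hyperimmune sets.

\begin{definition}[Thick sets]
A set $T\In\IN$ is {\em $Z$--thick} if for every total $h\leqT Z$ there is some $a\in\IN$ with $[a,a+h(a)]\In T$.
\end{definition}

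\begin{fact}
\label{fact:thick}
Let $Y,Z\In\IN$.
\begin{enumerate}
\item A $Z$--thick set meets every infinite $Z$--computable set.
\item If $Y$ is dominated by $Z$, then every $Z$--thick set is $Y$--thick.
\item For $V=\IN$ and for $V=k\geq1$ there is a $Z'$--computable $g:\IN\to V$ such that $g^{-1}(v)$ is $Z$--thick for every $v\in V$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1) let $h(a)$ be the distance from $a$ to the next element of the given set. (2) is immediate. For (3) we treat the pairs $(v,e)$ in turn. Suppose that $g$ is defined on $[0,a)$. If $\Phi_e^Z(a)$ converges to $b$, we give $g$ the value $v$ on $[a,a+b]$. Otherwise we let $g(a):=v$.
\end{proof}

The next fact is the effective form of the usual induction step for Ramsey's theorem, which goes back to \cite{Joc72}.

\begin{fact}[Prehomogeneous sets]
\label{fact:prehomogeneous}
Let $P$ have PA degree over $Z'$, and let finitely many $Z$--computable colorings of cardinality at least $2$ be given. Then $P$ computes an infinite set $Y$ such that, for each of these colorings, the color of a subset of $Y$ does not depend on its largest element.
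\end{fact}
\begin{proof}
We choose infinite $Z$--computable sets $\IN=Y_0\supseteq Y_1\supseteq\cdots$ with minima $y_0<y_1<\cdots$. Partition the elements $z>y_i$ of $Y_i$ according to the colors of the sets $A\cup\{z\}$ with $A\In\{y_0,\dots,y_i\}$. There are finitely many parts, and being infinite is a $\Pi^0_1(Z')$ property of a part. So $P$ can uniformly select an infinite part $Y_{i+1}$. Let $Y:=\{y_i:i\in\IN\}$.
\end{proof}

Finally, we need the following case of the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR77,NR83}. Copies of graphs are always induced, and copies of ordered graphs respect the order.

\begin{fact}[Ne\v{s}et\v{r}il and R\"odl]
\label{fact:NR}
Let $m,r\geq2$, and let $A,B$ be finite linearly ordered graphs without cliques of size $m+1$. There is a finite linearly ordered graph $C$ without cliques of size $m+1$ such that, for every $r$--coloring of the copies of $A$ in $C$, there is a copy of $B$ in $C$ in which all copies of $A$ have the same color.
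\end{fact}

\section{The Extra Color and Lower Bounds}
\label{sec:lower}

In this section we construct all the bounded instances that we need. The simplest variant of the extra color construction already places the first non-trivial level above Ramsey's theorem for pairs.

\begin{proposition}[The first level]
\label{prop:first}
$\BRT_{3,4}$ implies $\RT_{2,2}$ over $\RCA_0$.
\end{proposition}
\begin{proof}
Given $f:[\IN]^2\to2$, let $c\{x<y<z\}=1$ if and only if $f\{x,y\}\not=f\{x,z\}$. Then $c$ is $4$--bounded, since two of any three values of $f$ agree. On an infinite homogeneous set for $c$ the value $f\{x<y\}$ depends only on $x$. One of the two values occurs for infinitely many $x$, and these $x$ form a homogeneous set for $f$.
\end{proof}

We now replace inequality of colors by an arbitrary relation. We combine this with the coding of iterated limits by additional coordinates from \cite[Theorem~3.5]{BR17}.

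\begin{proposition}[Extra color along a relation]
\label{prop:extra}
Let $n\geq3$ and $m\geq2$. Let $R$ be a decidable relation on $V\In\IN$ without chains of length $m$, and let $g:\IN\to V$ be the iterated limit of $g_0:\IN^{n-1}\to V$. Then $g_0$ computes an $(m+n-2)$--bounded coloring $c:[\IN]^n\to2$ such that $g(x)Rg(y)$ fails for all $x<y$ in any infinite homogeneous set.
\end{proposition}
\begin{proof}
For $x<y<s_1<\dots<s_{n-2}$ and $\bar s=(s_1,\dots,s_{n-2})$ we define
\[c\{x,y,s_1,\dots,s_{n-2}\}:=\begin{cases}1&\text{if }g_0(x,\bar s)\,R\,g_0(y,\bar s),\\0&\text{otherwise.}\end{cases}\]
Suppose that $x_1<\dots<x_m<s_1<\dots<s_{n-2}$ form a homogeneous set with color $1$. Then the values $g_0(x_i,\bar s)$ form a chain of length $m$, which is impossible. So $c$ is $(m+n-2)$--bounded, and every infinite homogeneous set $H$ has color $0$. For $x<y$ in $H$ we choose $\bar s$ in $H$ above $y$ with $g_0(x,\bar s)=g(x)$ and $g_0(y,\bar s)=g(y)$. This shows that $g(x)Rg(y)$ fails.
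\end{proof}

With finitely many colors, tournaments are the most economical choice for $R$.

\begin{proposition}[Tournaments]
\label{prop:tournaments}
Let $m\geq2$ and $1\leq k<\vec r(m)$. Then $\RT_{2,k}\leqc\BRT_{3,m+1}$, and $\D_{n-1,k}\leqc\BRT_{n,m+n-2}$ for all $n\geq3$.
\end{proposition}
\begin{proof}
Let $R$ be a tournament on $k$ without chains of length $m$. For the second reduction we use Proposition~\ref{prop:extra}. Any two distinct colors are related in one direction, so only one value of $g$ can occur infinitely often on a homogeneous set $H$. Hence a tail of $H$ is a solution.

For the first reduction let $f:[\IN]^2\to k$, and let $c\{x<y<z\}=1$ if and only if $f\{x,y\}\,R\,f\{x,z\}$. If $x_0<\dots<x_m$ were homogeneous with color $1$, then the values $f\{x_0,x_i\}$ would form a chain of length $m$. So $c$ is $(m+1)$--bounded.

Let $H$ be infinite and homogeneous for $c$. For $x\in H$ consider the sequence of values $f\{x,y\}$ with $x<y\in H$. It never returns to a value that it has left, since otherwise two distinct colors would occur in both orders. Let $r$ be the greatest number such that infinitely many of these sequences take $r$ values. For almost all $x$ whose sequence takes at least $r$ values, the $r$--th value is the limit. Hence there are a color $i$ and an infinite set $E\In H$, c.e.\ in $f\oplus H$, such that the limit is $i$ for all $x\in E$. We compute a homogeneous set for $f$ by repeatedly waiting for a larger $z\in E$ with $f\{x,z\}=i$ for all $x$ chosen so far.
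\end{proof}

With infinitely many colors we use graphs. For $m\geq2$ let $K_m$ be a computable graph on $\IN$ that is the disjoint union of all finite graphs without cliques of size $m+1$.

\begin{definition}[Large and good sets]
Let $m\geq2$ and $g:\IN\to\IN$. A set $S$ of vertices of $K_m$ is {\em large} if it contains a copy of every finite graph without cliques of size $m+1$. A set $Z$ is {\em good} (for $m$ and $g$) if $\{v:g^{-1}(v)\text{ is $Z$--thick}\}$ is large.
\end{definition}

By Fact~\ref{fact:thick}(2), every set that is dominated by a good set is good. This includes every set that is computable from a good set.

\begin{corollary}[Hard instances]
\label{cor:hard}
Let $n\geq3$ and $m\geq2$. There are a function $g$ and a computable $(m+n-1)$--bounded coloring of $[\IN]^n$ such that $\emptyset^{(n-3)}$ is good and no good set computes an infinite homogeneous set.
\end{corollary}
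\begin{proof}
By Fact~\ref{fact:thick}(3) there is some $g\leqT\emptyset^{(n-2)}$ such that all sets $g^{-1}(v)$ with $v\in\IN$ are $\emptyset^{(n-3)}$--thick. We apply Proposition~\ref{prop:extra} to a computable $g_0$ with iterated limit $g$ and to the adjacency relation of $K_m$, which has no chains of length $m+1$. If $Z$ is good, then there are adjacent $u,v$ such that $g^{-1}(u)$ and $g^{-1}(v)$ are $Z$--thick. Every infinite $Z$--computable set meets both of them, so it is not homogeneous.
\end{proof}

The next lemma explains the choice of $K_m$. Large sets survive finite partitions, and they survive every relation whose chains are shorter than the largest cliques of $K_m$.

\begin{lemma}[Large sets]
\label{lem:large}
Let $m\geq2$, and let $E$ be large.
\begin{enumerate}
\item There is an ultrafilter on $E$ all of whose members are large.
\item Let $R$ be a relation on $E$ without chains of length $m$. Then every finite graph $F$ without cliques of size $m+1$ has a copy in $E$ on which $R$ is empty.
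\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $E=E_1\cup\dots\cup E_r$, where $E_i$ contains no copy of $F_i$. We apply Fact~\ref{fact:NR} to a single vertex $A$ and the disjoint union $B$ of the $F_i$. As $E$ contains a copy of the resulting $C$, some $E_i$ contains a copy of $B$, which is a contradiction. So the subsets of $E$ that are not large generate a proper ideal, and any ultrafilter disjoint from it is suitable.

(2) Let $B$ be the disjoint union of $F$, a clique of size $m$ and an independent set of size $m$, ordered arbitrarily. Two applications of Fact~\ref{fact:NR} yield an ordered graph $C$ such that every $4$--coloring of its pairs admits a copy of $B$ in which all edges have one color and all non-edges have one color. We take a copy of $C$ in $E$ with the order $\prec$ of $C$, and we color $u\prec v$ by the truth values of $uRv$ and $vRu$. If one of the two colors on the resulting copy of $B$ contained a true value, then the clique or the independent set would be a chain of length $m$, in increasing or in decreasing order. So $R$ is empty on this copy of $B$, and hence on a copy of $F$.
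\end{proof}

\section{Types of Thick Sets}
\label{sec:types}

We turn to the solutions of bounded instances. In this section and the next one we fix $m\geq2$, a set $Z$ and a $Z$--computable $(m+1)$--bounded coloring $c:[\IN]^3\to2$. We also fix a countable Scott ideal $\MM$ as in Fact~\ref{fact:basis}(3), and we let $\FF$ be the family of those sets in $\MM$ that belong to some fixed non-principal ultrafilter on $\IN$. The {\em limit graph} of $c$ is
\[\Gamma:=\big\{\{x<y\}:\{z>y:c\{x,y,z\}=1\}\in\FF\big\}.\]
For a graph $\Delta\in\MM$ on $\IN$ we let
\[L(\Delta):=\{x:N_\Delta(x)\in\FF\}.\]
The operation $L$ commutes with finite unions and finite intersections. Neither $\Gamma$ nor $L(\Delta)$ needs to belong to $\MM$.

We will construct an independent set for $\Gamma$ from finite pieces. The difficulty is that $\Gamma$ may contain arbitrarily large cliques, so that a piece which would be useful for a thick set need not be independent. We therefore record two things for each thick set. One ultrafilter says where useful pieces are found, and a second one says which graphs in $\MM$ imitate $\Gamma$ on these pieces.

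\begin{definition}[Guesses, tests and types]
A {\em guess} is a pair $(a,\Delta)$, where $a\in\IN$ and $\Delta\in\MM$ is a graph on $\IN$. A {\em test} is a set $Q$ of quadruples $(a,b,\rho,\gamma)$ that is c.e.\ in some member of $\MM$, where $a,b\in\IN$, the set $\rho\In\IN$ is finite and non-empty, and $\gamma$ is a graph on $\rho$. Let $T\In\IN$.
\begin{enumerate}
\item A guess $(a,\Delta)$ {\em passes} $Q$ if for every $X\in\FF$ there are $b$ and $\rho\In X$ with $(a,b,\rho,\Delta|\rho)\in Q$.
\item A set $A\In\IN$ {\em realizes $Q$ within $T$} if there are $a,b$ and $\rho\In A$ with $(a,b,\rho,\Gamma|\rho)\in Q$ and $[a,a+b]\In T$.
\item A {\em type for $T$} is a pair $\tau=(\UU_\tau,\GG_\tau)$ of an ultrafilter $\UU_\tau\supseteq\FF$ on $\IN$ and an ultrafilter $\GG_\tau$ on the set of guesses with the following property. If $\GG_\tau$--almost all guesses pass a test $Q$, then every $A\in\UU_\tau$ realizes $Q$ within $T$.
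\end{enumerate}
A {\em type} is a type for $\IN$. Every type for some $T$ is a type.
\end{definition}

\begin{proposition}[Existence of types]
\label{prop:existence}
There is a type for every $Z$--thick set $T$.
\end{proposition}
\begin{proof}
All realizations in this proof are within $T$. We call a test {\em universal} if every guess passes it. We call $A\In\IN$ {\em bad} if it is disjoint from a member of $\FF$ or fails to realize some universal test. We claim that finitely many bad sets do not cover $\IN$.

Otherwise there are $X\in\FF$, sets $A_1,\dots,A_r$ that cover $X$, and universal tests $Q_1,\dots,Q_r$ such that $A_i$ does not realize $Q_i$. Choose $Y\in\MM$ that computes $X$ and enumerates all $Q_i$. Consider the compact space of all pairs $(p,\Delta)$, where $p:\IN\to\{1,\dots,r\}$ and $\Delta$ is any graph on $\IN$. For $a\in\IN$ let $\CC_a$ consist of the pairs for which there are no $i,b,\rho$ with
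\begin{equation}
\label{eq:cover}
\rho\In X\cap p^{-1}(i)\quad\text{and}\quad(a,b,\rho,\Delta|\rho)\in Q_i.
\end{equation}
The classes $\CC_a$ are $\Pi^0_1(Y)$ uniformly in $a$. If $\CC_a$ were non-empty, it would have a member $(p,\Delta)$ in $\MM$. One of the sets $X\cap p^{-1}(i)$ would then be in $\FF$, and the guess $(a,\Delta)$ would not pass $Q_i$. So all $\CC_a$ are empty.

By effective compactness there is a total $h\leqT Y$ such that for every $a$ and every pair $(p,\Delta)$ condition \eqref{eq:cover} holds for some $i,\rho$ and some $b\leq h(a)$. As $Y$ is dominated by $Z$, there is some $a$ with $[a,a+h(a)]\In T$. We apply \eqref{eq:cover} to this $a$, to $\Delta=\Gamma$ and to a map $p$ with $x\in A_{p(x)}$ for all $x\in X$. It follows that some $A_i$ realizes $Q_i$. This contradiction proves the claim.

By the claim there is an ultrafilter $\UU$ on $\IN$ without bad members. In particular $\FF\In\UU$. We call a test {\em failed} if some member of $\UU$ does not realize it. A finite union of failed tests is again a failed test, because $\UU$ is closed under intersections. Such a union is therefore not universal, and a guess that does not pass it passes none of its parts. Hence the sets $\{(a,\Delta):(a,\Delta)\text{ does not pass }Q\}$ for failed $Q$ have the finite intersection property. If $\GG$ is an ultrafilter that contains them all, then $(\UU,\GG)$ is a type for $T$.
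\end{proof}

Work on behalf of one type can interfere with another type in two ways. The pieces that we add may be $\Gamma$--adjacent to most later candidates. Or we may have to commit to independence in a guessed graph which most later candidates violate.

\begin{definition}[Conflicts]
For types $\tau$ and $\tau'$ we define
\begin{align*}
\tau\to_1\tau'&\ :\iff\ \{x:N_\Gamma(x)\in\UU_{\tau'}\}\in\UU_\tau,\\
\tau\to_2\tau'&\ :\iff\ \{(a,\Delta):L(\Delta)\in\UU_{\tau'}\}\in\GG_\tau.
\end{align*}
We write $\tau\to\tau'$ if at least one of the two relations holds.
\end{definition}

The following result is the only place where the boundedness of $c$ is used.

\begin{proposition}[Chains of conflicts]
\label{prop:chains}
The relation $\to$ has no chain of length $m$. In particular, it is irreflexive.
\end{proposition}
\begin{proof}
We call a finite set {\em red} if all its $3$--element subsets have color $1$. We prove the following claim by induction on $j\geq0$.

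\smallskip
{\em Let $\tau_1,\dots,\tau_j$ be a chain, and let $\Theta\in\MM$ be a graph with $L(\Theta)\in\UU_{\tau_i}$ for all $i\leq j$. Then every $X\in\FF$ contains a red $\Theta$--clique of size $j+1$.}
\smallskip

For $j=m$ and the complete graph $\Theta$ this contradicts the boundedness of $c$, so the claim implies the proposition.

For $j=0$ any singleton in $X$ is suitable. Let $j\geq1$. Let $I$ be the set of all $i\in\{2,\dots,j\}$ with $\tau_1\to_2\tau_i$, and let $J:=\{2,\dots,j\}\setminus I$. Then $\tau_1\to_1\tau_i$ for all $i\in J$. Both $I$ and $J$ index chains of length less than $j$.

Let $Q$ be the test that consists of all $(a,0,\rho,[\rho]^2)$, where $a\in\IN$ and $\rho$ is a red $\Theta$--clique of size $|I|+1$. For $\GG_{\tau_1}$--almost all guesses $(a,\Delta)$ we have $L(\Delta)\in\UU_{\tau_i}$ for all $i\in I$. Each of these guesses passes $Q$, by the induction hypothesis for $I$ and $\Theta\cap\Delta$. The set
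\[A:=\{x\in X\cap L(\Theta):N_\Gamma(x)\in\UU_{\tau_i}\text{ for all }i\in J\}\]
belongs to $\UU_{\tau_1}$, and so it realizes $Q$. Thus $A$ contains a red $\Theta$--clique $\rho$ of size $|I|+1$ that is also a $\Gamma$--clique.

Let $X'$ be the set of all $z\in X$ above $\rho$ that are $\Theta$--adjacent to all elements of $\rho$ and satisfy $c\{x,y,z\}=1$ for all distinct $x,y\in\rho$. Then $X'\in\FF$, because $\rho\In L(\Theta)$ and $\rho$ is a $\Gamma$--clique. For $x\in\rho$ consider the graph
\[\Lambda_x:=\{\{y,z\}:x<y<z\text{ and }c\{x,y,z\}=1\}\in\MM.\]
We have $L(\Lambda_x)=\{y\in N_\Gamma(x):y>x\}$, and this set belongs to $\UU_{\tau_i}$ for all $i\in J$. So the induction hypothesis applies to $J$ and $\Theta':=\Theta\cap\bigcap_{x\in\rho}\Lambda_x$. It yields a red $\Theta'$--clique $\rho'\In X'$ of size $|J|+1$.

The union $\rho\cup\rho'$ is a $\Theta$--clique of size $j+1$ in $X$. Triples with exactly two elements in $\rho$ have color $1$ by the choice of $X'$, and triples with exactly one element in $\rho$ have color $1$ by the choice of $\Theta'$. Hence $\rho\cup\rho'$ is red.
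\end{proof}

\section{Preservation of Thick Sets}
\label{sec:preservation}

We now show that thick sets whose types are not in conflict can be preserved together. We use Mathias conditions that carry a graph as an additional constraint.

A {\em condition} is a triple $(\sigma,\Delta,X)$, where $\sigma$ is a finite $\Gamma$--independent set, $\Delta\in\MM$ is a graph on $\IN$, and $X\in\FF$ lies above $\sigma$. A set $G$ {\em satisfies} it if $\sigma\In G\In\sigma\cup X$ and $G\setminus\sigma$ is $\Delta$--independent. A condition $(\sigma',\Delta',X')$ {\em extends} $(\sigma,\Delta,X)$ if $\sigma'$ satisfies $(\sigma,\Delta,X)$, $\Delta\In\Delta'$, $X'\In X$, and $\Delta$ has no edge between $\sigma'\setminus\sigma$ and $X'$. Extension is transitive, and a set that satisfies an extension also satisfies the original condition.

The condition $(\sigma,\Delta,X)$ is {\em safe} for a type $\tau$ if $L(\Delta)\notin\UU_\tau$ and $N_\Gamma(x)\notin\UU_\tau$ for all $x\in\sigma$. The condition $(\emptyset,\emptyset,\IN)$ is safe for every type.

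\begin{lemma}[One step]
\label{lem:step}
Let $\tau$ be a type for $T$, and let $\Sigma\ni\tau$ be a finite set of types with $\tau\not\to\tau'$ for all $\tau'\in\Sigma$. Let $(\sigma,\Delta,X)$ be safe for all types in $\Sigma$, and let $W\in\UU_\tau$, $Y\in\FF$ and $e\in\IN$. Then there is an extension $(\sigma',\Delta',X')$ with the following properties.
\begin{enumerate}
\item It is safe for all types in $\Sigma$.
\item $\emptyset\not=\sigma'\setminus\sigma\In W$ and $X'\In Y$.
\item If an infinite set $G$ satisfies it and $h:=\Phi_e^{Z\oplus G}$ is total, then $[a,a+h(a)]\In T$ for some $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the set of all $x\in(X\cap W)\setminus L(\Delta)$ that have no $\Gamma$--neighbor in $\sigma$ and satisfy $N_\Gamma(x)\notin\UU_{\tau'}$ for all $\tau'\in\Sigma$. We have $A\in\UU_\tau$, because the condition is safe for $\tau$ and $\tau\not\to_1\tau'$ for all $\tau'\in\Sigma$. Suppose that $\rho\In A$ is finite, non-empty and independent in both $\Gamma$ and $\Delta$. Since $\rho$ is disjoint from $L(\Delta)$, the set
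\[X_\rho:=\{z\in X\cap Y:z>\max\rho\text{ and $z$ has no $\Delta$--neighbor in }\rho\}\]
belongs to $\FF$. Hence $(\sigma\cup\rho,\Delta,X_\rho)$ is an extension with properties (1) and (2). As $\rho$ can be a singleton, every condition that is safe for all types in $\Sigma$ has an extension with these two properties.

Let $Q$ be the test that consists of all $(a,b,\rho,\emptyset)$ such that $\rho\In X$ is finite, non-empty and $\Delta$--independent, and $\Phi_e^{Z\oplus(\sigma\cup\rho)}(a)=b$ by a computation that asks its second oracle about no number above $\max\rho$.

\smallskip\noindent
\underline{Case 1:} $A$ realizes $Q$ within $T$.\\
Let $a,b,\rho$ witness this. Then $\rho$ is independent in $\Gamma$ and $\Delta$, and we take the extension $(\sigma\cup\rho,\Delta,X_\rho)$. Every $G$ that satisfies it has $\Phi_e^{Z\oplus G}(a)=b$, and $[a,a+b]\In T$.

\smallskip\noindent
\underline{Case 2:} $A$ does not realize $Q$ within $T$.\\
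Then $\GG_\tau$--almost no guess passes $Q$. Since $\tau\not\to_2\tau'$ for all $\tau'\in\Sigma$, there is a guess $(a,\Delta^*)$ that does not pass $Q$ and satisfies $L(\Delta^*)\notin\UU_{\tau'}$ for all $\tau'\in\Sigma$. Let $X^*\in\FF$ witness that it does not pass. The extension $(\sigma,\Delta\cup\Delta^*,X\cap X^*)$ is safe for all types in $\Sigma$. Suppose that an infinite $G$ satisfies it and that $\Phi_e^{Z\oplus G}(a)$ converges to $b$. A sufficiently long initial segment $\rho$ of $G\setminus\sigma$ is contained in $X^*$ and satisfies $(a,b,\rho,\Delta^*|\rho)=(a,b,\rho,\emptyset)\in Q$. This contradicts the choice of $X^*$. So (3) holds vacuously, and one further extension as in the first paragraph yields (2).
\end{proof}

We call a sequence of conditions $(\sigma_s,\Delta_s,X_s)$ {\em exhaustive} if each term extends the previous one, $G:=\bigcup_s\sigma_s$ is infinite, and every member of $\FF$ contains some $X_s$. Then $G$ is $\Gamma$--independent and satisfies all conditions of the sequence.

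\begin{lemma}[Thinning]
\label{lem:thinning}
Let $G$ arise from an exhaustive sequence. Let $f\leqT Z$ be a coloring of pairs, and let $i$ be a color with $\{z>x:f\{x,z\}=i\}\in\FF$ for all $x\in G$. Then $Z\oplus G$ computes an infinite set that is homogeneous for both $c$ and $f$.
\end{lemma}
\begin{proof}
Each member of $\FF$ contains all but finitely many elements of $G$. Hence, for finite $F\In G$, all sufficiently large $z\in G$ satisfy $f\{x,z\}=i$ for all $x\in F$ and $c\{x,y,z\}=0$ for all distinct $x,y\in F$. We start with $F=\emptyset$ and repeatedly add the first such $z$ above $F$.
\end{proof}

Our first preservation theorem concerns finitely many thick sets.

\begin{theorem}[Preservation of two thick sets]
\label{thm:two}
Let $m\geq2$, and let $c:[\IN]^3\to2$ be $Z$--computable and $(m+1)$--bounded. Let $T_0,\dots,T_{k-1}$ be $Z$--thick, where $k\geq\vec r(m)$. Then there are $u\not=v$ and an infinite homogeneous set $H$ for $c$ such that $T_u$ and $T_v$ are $Z\oplus H$--thick.
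\end{theorem}
\begin{proof}
Let $\tau_v$ be a type for $T_v$. If any two distinct indices were in conflict in at least one direction, then $\to$ would contain a tournament on $k$, and hence a chain of length $m$. So by Proposition~\ref{prop:chains} there are $u\not=v$ such that $\to$ is empty on $\Sigma:=\{\tau_u,\tau_v\}$. Starting from $(\emptyset,\emptyset,\IN)$, we apply Lemma~\ref{lem:step} with $W=\IN$ successively to both types, all $e\in\IN$ and all members $Y$ of the countable family $\FF$. This gives an exhaustive sequence such that $T_u$ and $T_v$ are $Z\oplus G$--thick. Lemma~\ref{lem:thinning}, applied with a constant $f$, yields $H\leqT Z\oplus G$.
\end{proof}

For an $\omega$--model we have to apply preservation infinitely often, so a large family of thick sets must survive each time. Only finitely many of them can be protected at any stage. We therefore choose them during the construction, and we protect the future choices by one additional limit type.

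\begin{theorem}[Preservation of goodness]
\label{thm:good}
Let $m\geq2$, and let $Z$ be good for $m$ and $g$. Let $c:[\IN]^3\to2$ be $Z$--computable and $(m+1)$--bounded, and let $f$ be a $Z$--computable coloring of pairs. Then there is an infinite set $H$, homogeneous for $c$ and $f$, such that $Z\oplus H$ is good.
\end{theorem}
\begin{proof}
Let $V$ be the large set of all $v$ such that $T_v:=g^{-1}(v)$ is $Z$--thick, and let $\tau_v$ be a type for $T_v$. By Lemma~\ref{lem:large}(1) there is an ultrafilter $\VV$ on $V$ that consists of large sets. ``Almost all'' refers to $\VV$ in this proof. We define $\tau_\infty$ by
\[A\in\UU_{\tau_\infty}:\iff A\in\UU_{\tau_v}\text{ for almost all }v,\]
and likewise for $\GG_{\tau_\infty}$. Then $\tau_\infty$ is a type. Indeed, if $A\in\UU_{\tau_\infty}$ and $\GG_{\tau_\infty}$--almost all guesses pass $Q$, then both statements hold for some $\tau_v$, and so $A$ realizes $Q$.

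For $x\in\IN$ let $d(x)$ be the unique color with $\{z>x:f\{x,z\}=d(x)\}\in\FF$. Choose $i$ such that $W:=d^{-1}(i)\in\UU_{\tau_\infty}$. We claim that almost all $u\in V$ have the following properties.
\begin{enumerate}
\item[(a)] $W\in\UU_{\tau_u}$.
\item[(b)] $\tau_u\not\to\tau_\infty$.
\item[(c)] $\tau_u\not\to\tau_v$ and $\tau_v\not\to\tau_u$ for almost all $v$.
\end{enumerate}
Property (a) holds by the choice of $W$. If (b) failed for almost all $u$, then we would have $\tau_\infty\to\tau_\infty$, which Proposition~\ref{prop:chains} excludes. Suppose that almost all $u$ satisfy $\tau_u\to\tau_v$ for almost all $v$. Then we can choose $u_1,\dots,u_m$ one after the other such that their types form a chain, which is also excluded. The other half of (c) is symmetric, with the chain read backwards. Let $V^*\in\VV$ be the set of all $u$ with (a), (b) and (c).

Let $(F_s)_s$ list the non-empty finite graphs without cliques of size $m+1$, and let $(Y_s)_s$ list $\FF$. At the beginning of stage $s$ we have a finite set $S_s\In V^*$ and a condition that is safe for all types in $\Sigma_s:=\{\tau_v:v\in S_s\}\cup\{\tau_\infty\}$, and $\tau_u\not\to\tau_v$ holds for all $u,v\in S_s$. We start with $S_0=\emptyset$ and $(\emptyset,\emptyset,\IN)$.

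Stage $s$: Let $E$ be the set of all $v\in V^*$ such that the current condition is safe for $\tau_v$, and $\tau_u\not\to\tau_v$ and $\tau_v\not\to\tau_u$ for all $u\in S_s$. Safety for a type says that finitely many given sets are not in its first ultrafilter. Since the condition is safe for $\tau_\infty$, it is safe for almost all $\tau_v$. Together with (c) this shows that $E\in\VV$, and so $E$ is large. By Proposition~\ref{prop:chains} and Lemma~\ref{lem:large}(2) there is a copy $C\In E$ of $F_s$ with $\tau_u\not\to\tau_v$ for all $u,v\in C$. Let $S_{s+1}:=S_s\cup C$. By (a) and (b) we can now apply Lemma~\ref{lem:step} with $\Sigma_{s+1}$, $W$ and $Y_s$, successively to all $\tau_u$ with $u\in S_{s+1}$ and all $e\leq s$. This ends the stage.

We obtain an exhaustive sequence with $G\In W$. The set $\bigcup_sS_s$ is large, and $T_u$ is $Z\oplus G$--thick for each of its elements $u$. Hence $Z\oplus G$ is good, and Lemma~\ref{lem:thinning} yields $H\leqT Z\oplus G$.
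\end{proof}

\section{The Hierarchy for Triples}
\label{sec:triples}

We can now answer Question~\ref{quest:main}.

\begin{theorem}[Strict hierarchy]
\label{thm:hierarchy}
For every $\ell\geq3$ there is an $\omega$--model of $\WKL_0$, $\RT_{2,\IN}$ and $\BRT_{3,\ell}$ that contains no solution of some computable instance of $\BRT_{3,\ell+1}$.
\end{theorem}
\begin{proof}
Let $m:=\ell-1$. Corollary~\ref{cor:hard} with $n=3$ provides a function $g$ for which $\emptyset$ is good, and a computable $(\ell+1)$--bounded coloring such that no good set computes a solution.

We construct good sets $\emptyset=Z_0\leqT Z_1\leqT\cdots$. By dovetailing, we treat each infinite binary tree, each coloring of pairs and each $\ell$--bounded coloring of triples that is computable from some $Z_s$ at some stage $t\geq s$. For a tree, Fact~\ref{fact:basis}(2) gives a path $P$ such that $Z_{t+1}:=Z_t\oplus P$ is good. For a coloring we apply Theorem~\ref{thm:good}, with the constant coloring $0$ as the other input, and we let $Z_{t+1}:=Z_t\oplus H$. The Turing ideal generated by the $Z_t$ is a model of the three principles. All its members are good, so none of them solves the fixed instance.
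\end{proof}

Since $\omega$--models satisfy full induction, Proposition~\ref{prop:first} gives the following.

\begin{corollary}[Reverse mathematics]
Over $\RCA_0$, and also over $\WKL_0$ with full induction, $\RT_{2,2}$ is strictly weaker than $\BRT_{3,4}$, and $\BRT_{3,\ell}$ is strictly weaker than $\BRT_{3,\ell+1}$ for every $\ell\geq3$. In particular, no single level implies bounded Ramsey's theorem for triples with all bounds.
\end{corollary}

The bound in the proof of Theorem~\ref{thm:BR} grows with the number of colors. The next result shows that it has to, and how fast.

\begin{theorem}[Numbers of colors]
\label{thm:colors}
For all $k\geq1$ and $\ell\geq3$ we have
\[\RT_{2,k}\leqc\BRT_{3,\ell}\iff k<\vec r(\ell-1).\]
\end{theorem}
\begin{proof}
The direction ``$\Longleftarrow$'' is Proposition~\ref{prop:tournaments}. Let $k\geq\vec r(\ell-1)$. By Fact~\ref{fact:thick}(3) there is some $g:\IN\to k$ with $g\leqT\emptyset'$ such that all $g^{-1}(v)$ are $\emptyset$--thick. Let $g$ be the limit of a computable $g_0$, and let $f\{x<s\}:=g_0(x,s)$. Then $g$ is constant on every infinite homogeneous set for $f$. By Theorem~\ref{thm:two} every computable instance of $\BRT_{3,\ell}$ has a solution $H$ such that two of the sets $g^{-1}(v)$ are $H$--thick. Every infinite $H$--computable set meets both, so $H$ computes no solution of $f$.
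\end{proof}

Thus one application of $\BRT_{3,4}$ handles three colors but not four, although $\BRT_{3,4}$ is strictly stronger than $\RT_{2,\IN}$ in $\omega$--models. The reduction in Proposition~\ref{prop:tournaments} uses finite advice, which suggests the following question.

\begin{question}
For which $k$ and $\ell$ does $\RT_{2,k}\leqW\BRT_{3,\ell}$ hold?
\end{question}

\section{Higher Cardinalities}
\label{sec:higher}

For $n\geq4$ we compare single applications. The following lemma lowers the cardinality to three at a cost that does not affect thick sets.

\begin{lemma}[Lowering the cardinality]
\label{lem:lowering}
Let $n\geq3$ and $m\geq2$. Let $c:[\IN]^n\to2$ be computable and $(m+n-2)$--bounded, and let $f$ be a computable coloring of cardinality $n-1$. There is a set $P$, dominated by $\emptyset^{(n-3)}$, that computes an $(m+1)$--bounded coloring $c^*$ of triples, a coloring $f^*$ of pairs and a strictly increasing map $\pi$ with the following property. If $H$ is infinite and homogeneous for $c^*$ or $f^*$, then $\pi(H)$ is homogeneous for $c$ or $f$, respectively.
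\end{lemma}
\begin{proof}
Let $P_0:=\emptyset$. For $1\leq j\leq n-3$ we use Fact~\ref{fact:basis} to choose $P_j$ of PA degree over $\emptyset^{(j)}$, such that $P_j'\leqT\emptyset^{(j+1)}$ if $j<n-3$, and such that $P_j$ is dominated by $\emptyset^{(j)}$ if $j=n-3$. Then $P_j$ has PA degree over $P_{j-1}'$.

Let $c_0:=c$ and $f_0:=f$. Given $P_{j-1}$--computable colorings $c_{j-1}$ and $f_{j-1}$, let $\pi_j\leqT P_j$ enumerate a set as in Fact~\ref{fact:prehomogeneous} in increasing order. We define
\[c_j(A):=c_{j-1}\big(\pi_j(A\cup\{\max A+1\})\big)\quad\text{for }A\in[\IN]^{n-j},\]
and likewise $f_j$. If $H$ is homogeneous for $c_j$ or $f_j$, then $\pi_j(H)$ is homogeneous for $c_{j-1}$ or $f_{j-1}$. If a finite set $F$ is homogeneous for $c_j$ with color $1$, then so is $\pi_j(F\cup\{\max F+1\})$ for $c_{j-1}$. Hence $c_j$ is $(m+n-2-j)$--bounded. We take $P:=P_{n-3}$, $c^*:=c_{n-3}$, $f^*:=f_{n-3}$ and the composition $\pi$ of the $\pi_j$.
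\end{proof}

\begin{theorem}[Increasing bounds]
\label{thm:higher}
For all $\ell\geq n\geq3$ we have
\[\BRT_{n,\ell+1}\nleqc\RT_{n-1,\IN}\times\BRT_{n,\ell}.\]
\end{theorem}
\begin{proof}
Let $m:=\ell-n+2$, and take $g$ and the computable $(\ell+1)$--bounded coloring from Corollary~\ref{cor:hard}. Let $(f,c)$ be a computable instance of the product. The set $P$ from Lemma~\ref{lem:lowering} is good, since it is dominated by $\emptyset^{(n-3)}$. By Theorem~\ref{thm:good} there is an infinite $H$, homogeneous for $c^*$ and $f^*$, such that $P\oplus H$ is good. Then $\pi(H)$ solves both $f$ and $c$ and is good. So it computes no solution of the fixed instance.
\end{proof}

Every $\ell$--bounded coloring is $(\ell+1)$--bounded, so we obtain the following.

\begin{corollary}
For every $n\geq3$ the problems $\BRT_{n,n},\BRT_{n,n+1},\BRT_{n,n+2},\dots$ form a strictly increasing chain below $\RT_{n,2}$ with respect to each of $\leqc$, $\leqW$ and $\leqSW$. Only the trivial first one is computably reducible to $\RT_{n-1,\IN}$.
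\end{corollary}

The threshold of Theorem~\ref{thm:colors} also persists, at least for the pigeonhole principle for iterated limits.

\begin{theorem}[Numbers of colors in higher cardinalities]
For all $\ell\geq n\geq3$ and $k\geq1$ we have
\[\D_{n-1,k}\leqc\BRT_{n,\ell}\iff k<\vec r(\ell-n+2).\]
If $k\geq\vec r(\ell-n+2)$, then also $\RT_{n-1,k}\nleqc\BRT_{n,\ell}$.
\end{theorem}
\begin{proof}
The direction ``$\Longleftarrow$'' is Proposition~\ref{prop:tournaments}. Let $k\geq\vec r(\ell-n+2)$. Choose $g:\IN\to k$ with $g\leqT\emptyset^{(n-2)}$ such that all $g^{-1}(v)$ are $\emptyset^{(n-3)}$--thick, and a computable $g_0:\IN^{n-1}\to k$ with iterated limit $g$. We can read $g_0$ as an instance of $\D_{n-1,k}$ and, on increasing tuples, as an instance of $\RT_{n-1,k}$. In both cases $g$ is constant on every solution. By Lemma~\ref{lem:lowering} and Theorem~\ref{thm:two}, every computable instance of $\BRT_{n,\ell}$ has a solution relative to which two of the sets $g^{-1}(v)$ are thick. This solution computes no infinite set on which $g$ is constant.
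\end{proof}

\begin{question}
Does $\RT_{n-1,k}\leqc\BRT_{n,\ell}$ hold for $n\geq4$ and $k<\vec r(\ell-n+2)$?
\end{question}

\section{Conclusion}

Bounded Ramsey's theorem for triples is an infinite hierarchy of principles between Ramsey's theorem for pairs and $\ACA_0$, and Theorem~\ref{thm:hierarchy} separates every level from the next. The lower and upper bounds meet in one combinatorial parameter. By Proposition~\ref{prop:extra}, any decidable relation without chains of length $m$ can be imposed on the colors by an $(m+1)$--bounded coloring of triples. By Proposition~\ref{prop:chains}, the conflicts that such a coloring creates among thick sets always form a relation without chains of length $m$. Graphs then give the separation of the levels, and tournaments give the exact numbers of colors in Theorem~\ref{thm:colors}. The corresponding numbers for Weihrauch reducibility remain to be determined.

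\end{document}
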